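# The intersection axiom with a hidden variable: when is its ideal radical?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fink proved that the ideal of the intersection axiom is radical and found its prime decomposition. For the axiom with a hidden variable, later work describes the underlying variety in several cases. We prove that the ideal itself is radical in four families, and we give an explicit prime decomposition in a new one. We also show that radicality fails in general. If the first conditioning variable has at least five states and the second has $\ell$, the ideal is radical exactly when the hidden variable has $1$, $\ell-2$ or $\ell-1$ states, or imposes no equations.

## 1. Known results and new results

We work over $\mathbb C$. For a set $S$ of columns of a generic matrix with $d$ rows, let $I_t(S)$ be the ideal of $t$-minors on these columns. It is zero if $t>\min(d,|S|)$. For a graph $G$ on the columns, put $J_G=\sum_{e\in E(G)}I_2(e)$.

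Let $Y_0,Y_1,Y_2$ be observed random variables with $d,k,\ell$ states, and let $H$ be a hidden variable with $t-1$ states. The premises of the intersection axiom become
$$Y_0\perp Y_1\mid Y_2,\qquad Y_0\perp Y_2\mid (Y_1,H).$$
Let $X$ be the generic matrix with $d$ rows and columns $x_{ij}$, for $(i,j)\in[k]\times[\ell]$. The ideal of these premises, as defined in [3], is
$$J=J(d,k,\ell,t)=Q+\sum_{i=1}^k I_t(\{i\}\times[\ell]),\qquad Q=\sum_{j=1}^{\ell}I_2([k]\times\{j\}).$$
We assume $k\ge2$ and $2\le t\le\min(d,\ell)$.

**Previous work.** The case $t=2$ has no hidden variable. Here Fink [6] proved that $J$ is radical and found its minimal primes. Herzog, Hibi, Hreinsdóttir, Kahle and Rauh [8], and Ohtani [11], extended radicality to every $J_G$ when $d=2$. Rauh [12] did so for all $d$.

For $t\ge3$, explicit decompositions of $\sqrt J$, or of its variety, are known in three cases:

- $t=\ell$, by Clarke, Mohammadi and Rauh [3];
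- $t=3$, by Clarke, Mohammadi and Motwani [4];
- $k=2$, by Alexandr et al. [2] for $d=t$, and by Alexandersson et al. [1] for all $d$.

The 2026 paper [1] also reduces the general set-theoretic problem to one about configurations of $\ell$ vectors. These decompositions do not decide whether $J=\sqrt J$, which is the ideal-theoretic content of Fink's theorem. For $t\ge3$, I know of no earlier general result on this question in either direction.

**Theorem A.**

1. $J$ is radical if $t\in\{2,\ell-1,\ell\}$, or if $k=2$, or if $k=t=3$.
2. $J$ is not radical if $k\ge5$ and $3\le t\le\ell-2$, or if $k\ge4$ and $4\le t\le\ell-2$.

In particular, for $k\ge5$, the ideal $J$ is radical if and only if $t\in\{2,\ell-1,\ell\}$.

The following table holds for every $d\ge t$. I do not decide the two entries marked "open".

| Is $J$ radical? | $k=2$ | $k=3$ | $k=4$ | $k\ge5$ |
|---|---|---|---|---|
| $t\in\{2,\ell-1,\ell\}$ | yes | yes | yes | yes |
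| $t=3\le\ell-2$ | yes | yes | open | no |
| $4\le t\le\ell-2$ | yes | open | no | no |

Thus the known prime decompositions of $\sqrt J$ for $t=\ell$, for $k=2$ and for $k=t=3$ are primary decompositions of $J$ itself.

Several of the positive cases come from the following extension of the radicality theorems of Fink and Rauh.

**Theorem B.** Let $G$ be any graph on the columns of a generic matrix, let $S_1,S_2,S_3$ be any sets of columns, and let $t_1,t_2\ge1$. Then
$$J_G+I_{t_1}(S_1)+I_{t_2}(S_2)\qquad\text{and}\qquad J_G+I_3(S_1)+I_3(S_2)+I_3(S_3)$$
are radical.

For $t=\ell-1$ we also find the components. Let $Z=(Z_1,\dots,Z_k)$ be a tuple of subsets of $[\ell]$, each of size one or two. Let $A$ be the union of the one-element $Z_i$, and put $C=[\ell]\setminus A$. Call $Z$ *admissible* if

- $|C|\ge2$,
- every two-element $Z_i$ lies in $C$, and
- $\bigcap_iZ_i=\emptyset$.

Define
$$P_0=Q+I_{\ell-1}([k]\times[\ell]),\qquad P_Z=Q+\sum_i I_1(\{i\}\times Z_i)+I_{|C|}([k]\times C),$$
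where the last summand of $P_Z$ is omitted if $A=\emptyset$.

**Theorem C.** If $t=\ell-1$, then
$$J=P_0\cap\bigcap_{Z\text{ admissible}}P_Z$$
is an irredundant prime decomposition.

## 2. Tools

We use three published facts about a generic matrix.

**(F1)** The ideal $I_t(S)$ is prime [5]. Its minors form a Gröbner basis for any term order that selects their diagonal terms [14].

**(F2)** (Seccia [13, Corollary 2.4].) Suppose $S_1,\dots,S_m$ are intervals in one ordering of the columns. Then the minors generating $\sum I_{t_i}(S_i)$ form a Gröbner basis for a diagonal term order. In particular, this sum is radical.

**(F3)** Order the minors by setting $[a_1\dots a_r|b_1\dots b_r]\le[a'_1\dots a'_s|b'_1\dots b'_s]$ if $r\ge s$ and $a_i\le a_i'$, $b_i\le b_i'$ for all $i\le s$. Then every downward closed set of minors generates a radical ideal [5, Chapters 4 and 5].

Fact (F2) also gives a distributive law. Let $\mathfrak a,\mathfrak b,\mathfrak c$ be ideals of minors on intervals of one ordering. Since $\operatorname{in}(\mathfrak a+\mathfrak b)=\operatorname{in}\mathfrak a+\operatorname{in}\mathfrak b$, comparing Hilbert functions gives $\operatorname{in}(\mathfrak a\cap\mathfrak b)=\operatorname{in}\mathfrak a\cap\operatorname{in}\mathfrak b$. The same holds for $\mathfrak a$ and $\mathfrak c$. Hence
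$$\operatorname{in}(\mathfrak a\cap(\mathfrak b+\mathfrak c))\subseteq\operatorname{in}\mathfrak a\cap(\operatorname{in}\mathfrak b+\operatorname{in}\mathfrak c)\subseteq\operatorname{in}(\mathfrak a\cap\mathfrak b+\mathfrak a\cap\mathfrak c),$$
and therefore
$$\mathfrak a\cap(\mathfrak b+\mathfrak c)=\mathfrak a\cap\mathfrak b+\mathfrak a\cap\mathfrak c.\tag{1}$$

We grade polynomials by their degree in each column. Sums of ideals $I_t(S)$, and their radicals, are homogeneous for this grading. Write $\mathcal N(I)=\sqrt I/I$, and write $\mathcal V(I)$ for the zero set of $I$.

The next lemma removes the $2$-minors one multidegree at a time. Its first step is the argument by moves in Fink's Claim 1 [6]. The lemma can be viewed as an ideal-theoretic counterpart of the reduction in [1].

Let $X$ be any generic matrix with columns $x_j$, and let $I=J_G+\sum_iI_{t_i}(S_i)$. Fix a multidegree $u$ with support $U$. Let $V$ be a generic matrix with $d$ rows and one column $v_D$ for each connected component $D$ of the induced graph $G[U]$. Define $\pi:\mathbb C[X]\to\mathbb C[V]$ by
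$$x_j\mapsto v_D\quad(j\in D),\qquad x_j\mapsto0\quad(j\notin U).$$
Let $\bar S_i$ be the set of components that meet $S_i$. Put $\bar I=\sum_iI_{t_i}(\bar S_i)$ and $c_D=\sum_{j\in D}u_j$.

**Lemma 1.** The map $\pi$ induces isomorphisms
$$(\mathbb C[X]/I)_u\cong(\mathbb C[V]/\bar I)_c\qquad\text{and}\qquad\mathcal N(I)_u\cong\mathcal N(\bar I)_c.$$

*Proof.* Put $u_j$ slots at each vertex $j$. A monomial of degree $u$ is obtained by writing a row index in each slot. Its image under $\pi$ records the multiset of indices in each component. So $\mathbb C[X]_u\to\mathbb C[V]_c$ is onto, and its kernel is spanned by differences of monomials with the same image.

Swapping the indices in two slots at equal or adjacent vertices does not change a monomial modulo $J_G$. These swaps generate all permutations of the slots in a component. Since $\pi(J_G)=0$, the kernel is exactly $(J_G)_u$.

Clearly $\pi(I)\subseteq\bar I$. Conversely, $\bar I_c$ is spanned by products $\delta m$, where $m$ is a monomial and $\delta$ is a minor on distinct columns $D_1,\dots,D_{t_i}\in\bar S_i$. Choose $j_a\in D_a\cap S_i$. Lift $\delta$ to the minor on the columns $j_a$, and lift $m$ to a monomial of degree $u-\sum_a e_{j_a}$. This shows $\pi(I_u)=\bar I_c$, which gives the first isomorphism.

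Every positive multiple of $u$ has support $U$, so it gives the same $\pi$ and $\bar I$. Hence, for $f$ of degree $u$ and any $N\ge1$, we have $f^N\in I$ if and only if $\pi(f)^N\in\bar I$. This gives the second isomorphism. ∎

We have $Q=J_G$ for the disjoint union $G$ of the cliques $[k]\times\{j\}$. For $u\in\mathbb N^{k\times\ell}$, put $S_i(u)=\{j:u_{ij}>0\}$ and $c(u)_j=\sum_iu_{ij}$. Lemma 1 gives
$$\mathcal N(J)_u\;\cong\;\mathcal N\Big(\sum_{i=1}^kI_t(S_i(u))\Big)_{c(u)}.\tag{2}$$
The right side may be computed in a generic $d\times\ell$ matrix, since columns with $c(u)_j=0$ play no role.

## 3. Three ideals of 3-minors

For any two sets of columns, the ordering $S_1\setminus S_2,\ S_1\cap S_2,\ S_2\setminus S_1$ makes both sets intervals. So (F2) shows that
$$I_{t_1}(S_1)+I_{t_2}(S_2)\ \text{ is always radical.}\tag{3}$$
Three sets cannot in general be made intervals, so they need a further argument.

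**Proposition 2.** In a generic $d\times n$ matrix $V$, the ideal $I=I_3(S_1)+I_3(S_2)+I_3(S_3)$ is radical.

*Proof.* We use induction on $n$. We may assume that $d\ge3$, that every $|S_i|\ge3$, and that the $S_i$ cover the columns.

If a homogeneous $f\in\sqrt I$ has degree zero in some column, then setting that column to zero and applying induction gives $f\in I$. So only elements of positive degree in every column need to be considered. There are four cases.

**Case 1: two of the sets share at least two columns.** Say $T\subseteq S_1\cap S_2$ with $|T|=2$. Put
$$S=S_1\cup S_2,\qquad\mathfrak a=I_2(T),\qquad\mathfrak b=I_3(S),\qquad\mathfrak c=I_3(S_3).$$
Apply Lemma 1 to $I+\mathfrak a$, taking for $G$ the single edge $T$. Every resulting $\bar I$ involves fewer than $n$ columns, so $I+\mathfrak a$ is radical by induction.

Let $f\in\sqrt I$. After subtracting an element of $I$, we may therefore assume $f\in\mathfrak a$. By (3), we also have $f\in\mathfrak b+\mathfrak c$. The sets $T,S,S_3$ are intervals in the ordering
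$$S\setminus(S_3\cup T),\quad T\setminus S_3,\quad T\cap S_3,\quad(S\cap S_3)\setminus T,\quad S_3\setminus S.$$
So (1) gives $f\in\mathfrak a\cap\mathfrak b+\mathfrak c$.

If $S_1$ and $S_2$ both have rank at most two, then either $T$ has rank at most one or $S$ has rank at most two. By (3) and the Nullstellensatz, $\mathfrak a\cap\mathfrak b\subseteq I_3(S_1)+I_3(S_2)$. Thus $f\in I$.

**Case 2: two of the sets are disjoint.** Say $S_1\cap S_3=\emptyset$. Apply (F2) with the ordering
$$S_1\setminus S_2,\quad S_1\cap S_2,\quad S_2\setminus(S_1\cup S_3),\quad S_2\cap S_3,\quad S_3\setminus S_2.$$

In the remaining cases each pairwise intersection is a single column. These three columns are either all equal or all distinct.

**Case 3: all three pairwise intersections are the same column $v_0$.** We use the geometric technique of Kempf, Lascoux and Weyman [15].

In a generic $(d-1)\times(n-1)$ matrix, let $I'=\sum_iI_2(S_i\setminus\{0\})$. The three column sets are disjoint. By (F2), $I'$ is radical and its $2$-minors form a Gröbner basis.

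Each leading monomial has degree at most one in the first row. By the Taylor resolution and semicontinuity of multigraded Betti numbers, the $p$-th module in the minimal free resolution of the quotient by $I'$ has generators of degree at most $p$ in the first row. This resolution can be chosen $GL_{d-1}$-equivariant. Its generators in step $p$ then form a sum of Schur modules $\mathbf S_\nu$ with $\nu_1\le p$. In step one there is one copy of $\Lambda^2$ for each pair $\{a,b\}$ contained in some $S_i\setminus\{0\}$.

Let $B$ be the polynomial ring on the columns of $V$ other than $v_0$. On $\mathbb P^{d-1}$, let $\mathcal U=\Omega^1(1)$ be the bundle with fibre $(\mathbb C^d/\mathbb Cv_0)^*$ at $[v_0]$. Form the equivariant resolution fibrewise, and extend scalars along the flat map $\operatorname{Sym}(\mathcal U^{\oplus(n-1)})\to\mathcal O\otimes B$. We obtain an exact complex
$$\cdots\to\mathcal F_2\to\mathcal F_1\to\mathcal I\to0,$$
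where $\mathcal F_p$ is a sum of sheaves $\mathbf S_\nu\mathcal U\otimes B$ with $\nu_1\le p$.

The ideal sheaf $\mathcal I$ defines the locus in $\mathbb P^{d-1}\times\operatorname{Spec}B$ where every $S_i$ has rank at most two. This subscheme is reduced, because locally it is the product of $\mathcal V(I')$ with a smooth variety. So every element of $\sqrt I$ of degree $e\ge1$ in $v_0$ lies in $H^0(\mathcal I(e))$.

By Bott's formula, each $\Lambda^j\mathcal U=\Omega^j(j)$ is $1$-regular in the sense of Castelnuovo and Mumford. Regularity is subadditive for tensor products of vector bundles on projective space [9, §1.8]. The bundle $\mathbf S_\nu\mathcal U$ is a summand of a tensor product of $\nu_1$ exterior powers of $\mathcal U$, so it is $\nu_1$-regular. Consequently
$$H^{p-1}(\mathcal F_p(e))=0\qquad(p\ge2,\ e\ge1).$$
Splitting the complex into short exact sequences shows that $H^0(\mathcal F_1(e))\to H^0(\mathcal I(e))$ is onto for $e\ge1$.

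By regularity, $\bigoplus_{e\ge1}H^0(\Lambda^2\mathcal U(e))$ is generated by $H^0(\Omega^2(3))=\Lambda^3(\mathbb C^d)^*$. In the copy indexed by $\{a,b\}$, a $3$-form $\omega$ maps to $\omega(v_0,v_a,v_b)$, which lies in $I$. Hence $H^0(\mathcal I(e))\subseteq I$, as required.

**Case 4: the pairwise intersections are three distinct columns.** Write $S_{i-1}\cap S_i=\{a_i\}$, with indices modulo $3$.

*First suppose $d=3$.* We choose a term order for which the three initial ideals involve disjoint variables, an idea used in [10].

Give the columns $j\in S_i$ distinct parameters $s_j\in[0,1]$, with $s_{a_i}=0$ and $s_{a_{i+1}}=1$. Give the three variables in column $j$ the weight vector
$$(1,1,1)-(1-s_j)e_i-s_je_{i+1}.$$
The two prescriptions for each shared column agree. Refine these weights to a term order.

Consider a term of a minor on $S_i$ that uses row $i$ in column $j$ and row $i+1$ in column $j'$. Its weight is $2+s_j-s_{j'}$. So the leading term is the diagonal term when the columns are ordered by $s$ and the rows are ordered $i+1,\ i+2,\ i$. By (F1), the minors on $S_i$ form a Gröbner basis.

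In column $a_i$, the leading terms from $S_i$ use only row $i+1$, while those from $S_{i-1}$ use only row $i-1$. Hence leading terms from different sets are coprime. The union of the three bases is therefore a Gröbner basis with squarefree leading terms, and $I$ is radical.

*Now let $d$ be arbitrary,* and suppose $I\ne\sqrt I$. Both ideals are stable under the reductive group $GL_d\times(\mathbb C^*)^n$. So there is a highest weight vector $f\in\sqrt I\setminus I$. It has positive degree in every column, and its row degrees form a partition $\lambda$.

If $\lambda$ has at most three parts, then $f$ involves only three rows. Setting the other rows to zero and using the case $d=3$ gives $f\in I$, a contradiction. So $\lambda$ has at least four parts.

Let $M$ be the isotypic component of $\mathbb C[V]$ containing $f$. Every element of $M$ vanishes on matrices with a zero column. It also vanishes on matrices of rank at most three. Indeed, $GL_d$ moves such a matrix into the first three rows, and $\mathbf S_\lambda$ has no weight supported on three rows. This gives the following rule.

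$(*)$ Suppose $\mathfrak a$ is radical, and $\mathfrak b$ vanishes at every point of $\mathcal V(\mathfrak a)$ that has rank at least four and no zero column. Then $\mathfrak b\cap M\subseteq\mathfrak a$.

Intersection with $M$ also commutes with sums of stable ideals.

Put $\mathfrak b_2=I_4(S_1\cup S_2)$ and $\mathfrak b_3=I_4(S_1\cup S_3)$. Two sets of rank at most two that share a nonzero column have a union of rank at most three. So (3) and $(*)$ give $\mathfrak b_2\cap M\subseteq I$ and $\mathfrak b_3\cap M\subseteq I$.

The sets $S_1\cup S_2$ and $S_1\cup S_3$ cover all columns and intersect in $S_1\cup\{a_3\}$. At a point of $\mathcal V(\mathfrak b_2+\mathfrak b_3)$ of rank at least four, this intersection has rank at most $3+3-4=2$. Applying (3) and $(*)$ again gives
$$I_3(S_1\cup\{a_3\})\cap M\subseteq(\mathfrak b_2+\mathfrak b_3)\cap M\subseteq I.$$
Hence the ideal $I^+=I_3(S_1\cup\{a_3\})+I_3(S_2)+I_3(S_3)$ satisfies $I^+\cap M\subseteq I$. It contains $I$, and it is radical by Case 1. Thus $f\in I^+\cap M\subseteq I$, a contradiction. ∎

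## 4. Proofs of the positive results

**Proof of Theorem B.** In each multidegree, Lemma 1 reduces the first assertion to (3) and the second to Proposition 2. ∎

**Proof of Theorem A(1).** The cases $k=2$ and $k=t=3$ are instances of Theorem B. So is $t=2$, where $J$ is itself of the form $J_G$.

For the other cases, by (2) it suffices to show that $\bar I=\sum_iI_t(S_i)$ is radical for all $S_1,\dots,S_k\subseteq[\ell]$. If some $S_i=[\ell]$, then $\bar I=I_t([\ell])$ is prime. If all $|S_i|<t$, then $\bar I=0$. This settles $t=\ell$.

For $t=\ell-1$, the remaining possibility is
$$\bar I=\sum_{j\in A}I_{\ell-1}([\ell]\setminus\{j\}),\qquad A\ne\emptyset.$$
Order the columns so that $C=[\ell]\setminus A$ comes first. Consider the minors of size at least $\ell-1$ whose column set contains $C$. They form a downward closed set. Those of size $\ell-1$ are the generators of $\bar I$. Those of size $\ell$ lie in $\bar I$, by expansion along a column in $A$. So $\bar I$ is radical by (F3). ∎

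**Proof of Theorem C.**

*The ideals are prime.* Fix subsets $Z_1,\dots,Z_k,C$ of $[\ell]$ and an integer $e\ge1$. Let $V$ be a generic $d\times\ell$ matrix. Map $\mathbb C[X]$ to the domain $(\mathbb C[V]/I_e(C))[y_{ij}]$ by
$$x_{ij}\mapsto0\quad(j\in Z_i),\qquad x_{ij}\mapsto y_{ij}v_j\quad(j\notin Z_i).$$
The kernel is multigraded. If the support of $u$ meets some $\{i\}\times Z_i$, the map is zero in degree $u$. Otherwise it sends $f$ of degree $u$ to $y^u\pi(f)$. By Lemma 1, the kernel is
$$Q+\sum_iI_1(\{i\}\times Z_i)+I_e([k]\times C),\tag{4}$$
so this ideal is prime. The ideals $P_0$ and $P_Z$ all have this form; taking $e>|C|$ omits the last summand.

*They contain $J$.* This is clear for $P_0$. Consider a point of $\mathcal V(P_Z)$. If $|Z_i|=2$, then at most $\ell-2$ of the vectors $x_{i1},\dots,x_{i\ell}$ are nonzero. If $|Z_i|=1$, then the $\ell-1$ vectors outside $Z_i$ include the dependent family indexed by $C$. In both cases these vectors have rank at most $\ell-2$. Hence $J\subseteq P_Z$.

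*Their varieties cover $\mathcal V(J)$.* Suppose that, at a point of $\mathcal V(J)$, the vectors $x_{1j},\dots,x_{kj}$ all vanish for some $j$. Choose a nonzero $w$ in a $(t-1)$-dimensional space containing $x_{11},\dots,x_{1\ell}$. Replacing $x_{1j}$ by $\varepsilon w$ keeps the point in $\mathcal V(J)$. So it suffices to cover the dense set of points at which the sets $O_i=\{j:x_{ij}=0\}$ have empty intersection.

At such a point write $x_{ij}=y_{ij}v_j$ with every $v_j\ne0$. Let $\rho$ be the rank of $v_1,\dots,v_\ell$.

- If $\rho\le\ell-2$, the point lies in $\mathcal V(P_0)$.
- If $\rho=\ell$, then every $|O_i|\ge2$. Choose two-element sets $Z_i\subseteq O_i$.
- If $\rho=\ell-1$, let $D$ be the support of the unique linear relation among the $v_j$. Then $|D|\ge2$. Deleting at most one element of $D$ leaves the rank equal to $\ell-1$. So each $O_i$ contains an element outside $D$ or two elements of $D$. Take that singleton or that pair as $Z_i$. Then $D\subseteq C$.

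In the last two cases $Z$ is admissible and the point lies in $\mathcal V(P_Z)$. Since $J$ is radical, the decomposition follows.

*The decomposition is irredundant.* No $P_Z$ lies in $P_0$, because $P_0$ contains no variable.

Given an admissible $Z$, choose vectors $v_1,\dots,v_\ell$ of rank $\ell-1$ whose unique relation has support $C$. For each $j$ choose $i_j$ with $j\notin Z_{i_j}$. Set $x_{i_jj}=v_j$, and set all other columns to zero. The resulting point $p$ lies in $\mathcal V(P_Z)$ but not in $\mathcal V(P_0)$. So $P_0\not\subseteq P_Z$.

Finally, suppose $P_{Z'}\subseteq P_Z$. Comparing the variables in the two ideals gives $Z_i'\subseteq Z_i$ for all $i$, and hence $A\subseteq A'$. If $A\ne A'$, then $C'\subsetneq C$. The vectors indexed by $C'$ are then independent, so $p\notin\mathcal V(P_{Z'})$, a contradiction. Thus $A=A'$. A two-element $Z_i$ is disjoint from $A'$, so it cannot contain a one-element $Z_i'$. Therefore $Z=Z'$. ∎

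**Remark.** For $t=\ell$, Fink's identity $\operatorname{in}J=\bigcap_P\operatorname{in}P$, taken over the minimal primes, holds for every term order.

To see this, fix a multidegree $u$. If some $S_i(u)=[\ell]$, let $P=Q+I_\ell([k]\times[\ell])$. Otherwise let $P$ be $Q$ plus the variables in the columns outside the support of $u$. In both cases $P$ is a prime of the form (4) containing $J$, and Lemma 1 gives $J_u=P_u$. The same equality then holds for a minimal prime of $J$ inside $P$. This proves the identity in degree $u$.

## 5. Proof of Theorem A(2)

Formula (2) only detects nilpotents whose degree in each column is at least the number of sets containing that column. The next lemma produces such nilpotents. Here $v_{1j}$ denotes the first entry of column $j$.

**Lemma 3.** Let $S_1,\dots,S_m$ cover the columns of a generic $d\times n$ matrix $V$. Let $I=\sum_iI_t(S_i)$ and $f\in\sqrt I$. Suppose a ring homomorphism $\sigma$ sends every $v_{1j}$ to $1$, and $\sigma(f)$ is not in the ideal generated by $\sigma(I)$. Then $J(d,k,\ell,t)$ is not radical for any $k\ge m$ and $\ell\ge n$.

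*Proof.* Applying $\sigma$ shows that $f\prod_jv_{1j}^m$ lies in $\sqrt I\setminus I$. So does one of its multihomogeneous components. The degree $c$ of that component has every $c_j\ge m$. We can therefore choose $u\in\mathbb N^{k\times\ell}$ with $S_i(u)=S_i$ for $i\le m$, with $S_i(u)=\emptyset$ for $i>m$, and with $c(u)=(c,0,\dots,0)$. By (2), $\mathcal N(J)_u\ne0$. ∎

### The case $t=3$, $k\ge5$, $\ell\ge5$

Take five columns and the five sets $S_i=\{i,i+1,i+2\}$, with indices modulo $5$.

We claim that a point of $\mathcal V(I)$ with no zero column has rank at most two. View its columns as points of projective space. If no two consecutive points coincide, then the lines through consecutive points all agree.

Otherwise we may assume that points $5$ and $1$ coincide. Then $123$, $234$ and $341$ are collinear triples. If the rank were at least three, the points $1,2,4$ would form a triangle, with point $3$ on all three of its sides. This is impossible, so the claim holds.

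Write $[abc]$ for the minor on the first three rows and the columns $a,b,c$. By the claim,
$$f=[124]\prod_jv_{1j}\in\sqrt I.$$
Let $\sigma$ send column $j$ to $(1,\alpha_j,\beta_j,0,\dots,0)^{T}$, with new variables $\alpha_j,\beta_j$. Then
$$\sigma[abc]=q_{ab}+q_{bc}+q_{ca},\qquad q_{ab}=\alpha_a\beta_b-\alpha_b\beta_a.$$
The ten quadrics $q_{ab}$ with $a<b$ are linearly independent.

If $\sigma(f)=q_{12}+q_{24}+q_{41}$ were in the ideal generated by $\sigma(I)$, it would be a linear combination of the five quadrics $\sigma[i,i+1,i+2]$. The term $q_{i+2,i}$ occurs only in the $i$-th of these. So the combination could involve only $\sigma[234]$ and $\sigma[451]$. Neither contains $q_{12}$, a contradiction. Lemma 3 now applies.

### The case $t\ge4$, $k\ge4$, $\ell\ge t+2$

Put $r=t-3\ge1$. Take $t+2$ columns $w_1,\dots,w_r,z,v_1,\dots,v_4$, and the four $t$-element sets
$$S_i=\{w_1,\dots,w_r,z,v_i,v_{i+1}\},\qquad i\in\mathbb Z/4.$$
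Let $\Delta$ be the minor on the first $t$ rows and the columns $w_1,\dots,w_r,v_1,v_3,z$. Let $\Gamma$ be the minor on the first $t-1$ rows and the columns $w_1,\dots,w_r,v_2,v_4$.

Consider a point of $\mathcal V(I)$ with $\Delta\ne0$, and work modulo the span of the $w_i$. The vectors $z,v_1,v_3$ are independent. Both $v_2$ and $v_4$ lie in $\langle z,v_1\rangle\cap\langle z,v_3\rangle=\langle z\rangle$, so $\Gamma=0$. Hence $f=\Delta\Gamma\in\sqrt I$.

Define $\sigma$ by $w_1\mapsto e_1$ and $w_i\mapsto e_1+e_i$ for $2\le i\le r$. Send each of $v_1,v_3,z,v_2,v_4$ to $e_1$ plus the corresponding column of
$$\begin{pmatrix}1&0&b_1&a_{11}&a_{12}\\0&1&b_2&a_{21}&a_{22}\\0&0&y&c_1&c_2\end{pmatrix},$$
placed in rows $r+1,r+2,r+3$. All letters in this matrix are new variables. Every entry in the first row of $\sigma(V)$ is $1$.

The image $\sigma(I)$ generates the ideal
$$(ya_{ij}-b_ic_j: i,j\in\{1,2\}),$$
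and $\sigma(f)=y(a_{11}a_{22}-a_{12}a_{21})$. The four binomials are the adjacent $2$-minors of a $3\times3$ matrix, a known non-radical ideal (see [7]). We check directly that $\sigma(f)$ does not lie in it.

Let $L$ be the linear functional on cubics that sums the coefficients of
$$ya_{11}a_{22},\qquad b_1c_1a_{22},\qquad b_2c_2a_{11}.$$
The only products of a variable and a generator that contain one of these monomials are $a_{22}(ya_{11}-b_1c_1)$ and $a_{11}(ya_{22}-b_2c_2)$. The functional $L$ vanishes on both, so it vanishes on all cubics in the ideal. But $L(\sigma(f))=1$. Lemma 3 applies, and Theorem A is proved. ∎
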